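\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{{\cal X}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\uD}{\underline{D}}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\uT}{\underline{T}}
\begin{document}

\title{Minimal Chains of Nearly Autoparallel\\ Maps in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many nearly autoparallel (na) maps are needed to transform one
linear connection into another in dimension $q\geq 3$. Any two smooth
connections are joined locally by $q$ maps of the third class and one
deformation of torsion. The number $q$ is optimal: for a generic connection no
shorter chain exists, whatever classes of maps are used. Near any compact set
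$q(q+1)$ maps suffice. Torsion in the intermediate spaces is indispensable,
because a generic Lorentzian metric in dimension $q\geq 4$ admits only geodesic
na--maps onto torsionless spaces. We also prove that Sinyukov's classification
of na--maps is complete for all $q\geq 3$. As an application, every
four dimensional spacetime is mapped locally onto Minkowski space by four
na--maps. A chain of two maps is written down for the Schwarzschild field.
\end{abstract}

\section{Introduction}

A curved spacetime usually has no symmetries from which conservation laws could
be derived. One way around this difficulty is to transfer the gravitational
field to a flat background by maps which keep some information about free fall.
Geodesic maps are too restrictive for this purpose, since a metric with a
geodesic map onto a flat space has constant curvature. A wider class is obtained
by requiring only that every autoparallel be sent to a curve whose tangent stays
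in a parallel field of 2--planes. These are the almost geodesic, or nearly
autoparallel (na), maps.

Such maps were introduced by N. S. Sinyukov \cite{sin63,sin79,sin82}, after
related work of V. M. Chernyshenko \cite{che}. Sinyukov distinguished three
classes of non--geodesic maps. V. Berezovski and J. Mike\v{s} \cite{bm} proved
that for symmetric connections in dimension greater than five there are no
others. Later works treat single maps of a prescribed class: their equations are
reduced to Cauchy form for special target spaces \cite{bmv} and are extended to
connections with torsion \cite{szv}. S. I. Vacaru \cite{v96} carried the theory
over to spaces with a nonlinear connection (N--connection) \cite{ma}.

H. Dehnen and S. I. Vacaru \cite{dv} based their construction of conservation
laws on \emph{chains} of na--maps. Theorem 4 of \cite{dv} states that any two
connections are related by a finite chain, and a similar assertion is made in
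\cite{v18}. The proof in \cite{dv} is indicated in one sentence, and no bound on
the chain is given. The examples there concern one ansatz for the metric and
omit quadratic terms of the basic equations. The difficulty is that every link
has to solve differential equations whose coefficients depend on the preceding
links. We know of no later proof, and of no estimate of the length.

The first purpose of this paper is to prove the chain theorem, for smooth
connections, with the optimal length. In dimension $q$ this length is $q$
(Theorems \ref{upper} and \ref{lower}). The upper bound comes from a frame which
solves a hyperbolic system. The lower bound has to cover all na--maps, so we
first show that the classification is complete for every $q\geq 3$, with or
without torsion (Theorem \ref{class}). This includes the dimension of spacetime.

The second aim is to find the role of torsion. We show that the chain theorem
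is false if the intermediate connections must be torsionless, even when both
ends are Levi--Civita connections (Theorem \ref{rigid}).

Several tools are borrowed. Lemma \ref{division} is an elementary case of the
division lemmas of de Rham and Saito \cite{saito}. Counting arbitrary functions
goes back to E. Cartan \cite{cartan}, and Theorem \ref{rigid} is an analogue of
the result of B. Kruglikov and V. Matveev \cite{km} that generic metrics have no
nontrivial Killing tensors. Lemma \ref{kakeya} uses the principle, familiar from
the Kakeya problem \cite{dvir}, that a family of lines with almost all directions
cannot lie in a hypersurface. It is related to the fact that a generic
polynomial vector field on projective space is determined by its zeros \cite{gk}.

The paper is organized as follows. Section 2 fixes the definitions and derives
the basic equation. The classification is given in Section 3. Chains are
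constructed in Section 4, and their minimal length is found in Section 5.
Section 6 treats spaces without torsion. Section 7 contains applications to
gravitational fields, and Section 8 collects the results and the open questions.

\section{Nearly Autoparallel Maps}

In this Section we introduce the notation and put the na--condition into a
polynomial form.

All manifolds have dimension $q=n+m\geq 3$, and all fields are of class
$C^\infty$. In \cite{dv} connections are written in frames adapted to an
N--connection with $n$ horizontal and $m$ vertical directions. The notions below
do not depend on the frame, so we use coordinates $u^\alpha$ and admit arbitrary
linear connections. The d--connections of \cite{dv} are particular cases. As in
the basic equations of that work, torsion and nonmetricity are allowed, and
deformation tensors are not required to preserve the horizontal and vertical
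subspaces. We write
$$
D_w w'=w^\alpha\partial_\alpha w'+\gamma(w,w')+T(w,w'),
$$
where $\gamma$ is symmetric and $T$ is antisymmetric. Thus $T$ is half of the
torsion tensor, and $\gamma$ is a torsionless connection with the same
autoparallels (a--parallels) as $D$. For a symmetric bilinear object we
abbreviate $\gamma(v)=\gamma(v,v)$.

\begin{definition}
A curve is na--parallel if, near each of its points, its tangent lies in a field
of 2--planes parallel along the curve. A diffeomorphism
$f:(U,D)\to(\underline U,\uD)$ is an na--map if it sends every a--parallel to an
na--parallel.
\end{definition}

We identify the two regions by means of $f$ and put $P=\ug-\gamma$, $Q=\uT-T$.
If $P(v)=\psi(v)v$ for a 1--form $\psi$, then $f$ preserves unparametrized
a--parallels. Such a map is an na--map and is called \emph{geodesic}, or of
class $na_{(0)}$. A pure deformation of torsion, $P=0$, is an example. All other
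na--maps are called \emph{essential}.

\begin{definition}
A chain is a finite sequence of na--maps in which the image of each map is the
source of the next one. Its length is the number of essential maps in it.
\end{definition}

Let $S_j$ be the space of forms of degree $j$ in $v\in\R^q$, and let $\X_j$ be
the space of vectors whose components belong to $S_j$. Every $X\in\X_j$ is
uniquely a sum $X^\circ+\psi v$, where $\psi\in S_{j-1}$ and $X^\circ$ is
traceless, i.e. has zero divergence in $v$. The traceless part
$\Pi=\gamma^\circ$ consists of the Thomas projective parameters. It has
\begin{equation}\label{number}
\tfrac12 q^2(q+1)-q=\tfrac12 q(q-1)(q+2)
\end{equation}
independent components and is preserved by geodesic maps.

Suppose that on some region
\begin{equation}\label{factor}
P(v)=\psi(v)\,v+\sigma(v)X(v),
\end{equation}
where $\psi$, $\sigma$ and $X$ are smooth fields with values in $S_1$, $S_{2-j}$
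and $\X_j$, and $\sigma$ is nowhere the zero form. Let $v$ be the tangent of an
affinely parametrized a--parallel of $D$. The $\uD$--derivative of $X(v)$ along
this curve is
\begin{equation}\label{A}
A(v)=v^\alpha\partial_\alpha X(v)-X'(v)\gamma(v)+\ug(v,X(v))+\uT(v,X(v)),
\end{equation}
where $X'$ is the Jacobi matrix with respect to $v$. In covariant form,
\begin{equation}\label{Acov}
A(v)=(D_vX)(v)+P(v,X(v))+Q(v,X(v)).
\end{equation}
For $v_1=\uD_vv=P(v)$ and $v_2=\uD_vv_1$ we find
$v\wedge v_1\wedge v_2=\sigma^2\,v\wedge X\wedge A$. On an na--parallel the
vectors $v,v_1,v_2$ lie in one plane. This proves

\begin{proposition}\label{basic}
An na--map with deformation (\ref{factor}) satisfies $v\wedge X\wedge A=0$
identically in $u$ and $v$.
\end{proposition}

The torsion of the source does not appear in (\ref{A}), while that of the image
does. We shall exploit this in Section 4.

\section{Classification of Na--Maps in All Dimensions}

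We call $X\in\X_j$ \emph{primitive} if the components of $v\wedge X$ are not all
zero and have no common nonconstant factor.

\begin{lemma}\label{division}
\begin{enumerate}
\item If $P\in\X_2$ and $v\wedge P\neq0$, then $P=\psi v+\sigma X$ with a
primitive traceless $X$ of degree $j\in\{0,1,2\}$.
\item If $X\in\X_j$ is primitive, $Z\in\X_l$ and $v\wedge X\wedge Z=0$, then
$Z=av+bX$ with unique $a\in S_{l-1}$ and $b\in S_{l-j}$. Forms of negative
degree are understood to be zero.
\end{enumerate}
\end{lemma}

{\sf Proof.} 1. Write $v\wedge P=\sigma\omega$, where $\sigma$ is the greatest
common divisor of the components. Then $v\wedge\omega=0$. The Koszul complex of
$v^1,\dots,v^q$ is exact at exterior degrees smaller than $q$
\cite[Ch.~17]{eis}. Since $q\geq3$, we get $\omega=v\wedge X$ with a homogeneous
polynomial $X$, which may be replaced by $X^\circ$. Now $v\wedge(P-\sigma X)=0$,
and exactness gives $P-\sigma X=\psi v$.

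2. Over the field of rational functions $v$ and $X$ are independent, so
$Z=av+bX$ with unique homogeneous rational $a,b$. The identity
$v\wedge Z=b\,v\wedge X$ shows that the denominator of $b$ divides every
component of $v\wedge X$. Hence $b$ is a polynomial. Then $av^1$ and $av^2$ are
polynomials, and so is $a$. \qquad$\Box$

\begin{theorem}\label{class}
Let $q\geq3$. Near every point of an open dense subset of its domain, an
na--map is geodesic or belongs to one of the following classes, with smooth
coefficients:
\begin{enumerate}
\item $na_{(1)}$: \ for some $a\in S_2$ and $b\in S_1$,
$$(D_vP)(v)+P(v,P(v))+Q(v,P(v))=a(v)v+b(v)P(v);$$
\item $na_{(2)}$: \ $P(v)=\psi(v)v+\sigma(v)Fv$, where $F$ is an endomorphism
field, $\sigma,\mu,\nu\in S_1$, and
$$(D_vF)v+\tfrac12\sigma(v)F^2v+Q(v,Fv)=\nu(v)v+\mu(v)Fv;$$
\item $na_{(3)}$: \ $P(v)=\psi(v)v+\sigma(v)\varphi$, where $\varphi$ is a
vector field, $\sigma\in S_2$, $\mu\in S_1$, $\nu$ is a scalar, and
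$$D_v\varphi+Q(v,\varphi)=\nu v+\mu(v)\varphi .$$
\end{enumerate}
In the non--geodesic cases (\ref{factor}) holds with a smooth, primitive and
traceless $X$ of degree $2$, $1$ and $0$, respectively.
\end{theorem}

{\sf Proof.} For $l=0,1,2$ let $K_l(u)$ be the space of traceless $Z\in\X_l$
with $v\wedge P\wedge Z=0$ at the point $u$. These are kernels of matrices
depending smoothly on $u$. Their dimensions are therefore locally constant on an
open dense set. If $v\wedge P=0$, then $\dim K_0=q$. Otherwise Lemma
\ref{division} shows that $K_l=0$ for $l<j$ and that $K_j$ is the line spanned
by $X$. So near a point of this set either the map is geodesic, or $j$ is
constant and $X$ can be chosen smooth.

In the second case Proposition \ref{basic} and Lemma \ref{division} give
\begin{equation}\label{Aab}
A=av+bX,\qquad a\in S_j,\quad b\in S_1 .
\end{equation}
The forms $\psi,\sigma,a,b$ are smooth in $u$, because they solve injective
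linear systems with smooth coefficients. For $j=2$ the field $P$ is itself
primitive, and (\ref{Aab}) with $X=P$ is the first equation. For $j=1$ and $j=0$
we put $X=Fv$ and $X=\varphi$ in (\ref{Acov}). Moving the multiples of $v$ and
$X$ to the right, we obtain the other two equations. \qquad$\Box$

\section{Construction of Chains}

The aim of this Section is to factor an arbitrary deformation of a connection
into maps of class $na_{(3)}$. No term of the basic equations is neglected.

\subsection{Elementary maps}

\begin{lemma}\label{elem}
Let $\varphi$ be a nowhere vanishing vector field whose integral curves are,
up to parametrization, a--parallels of $D$. Let $\sigma$ be any field of
quadratic forms.
\begin{enumerate}
\item There is a connection $\uD$ with symmetric part $\gamma+\sigma\varphi$
such that $\uD_w\varphi$ is proportional to $\varphi$ for every $w$.
\item For every such $\uD$, the identity $(U,D)\to(U,\uD)$ is an na--map which
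satisfies the equations of class $na_{(3)}$.
\end{enumerate}
\end{lemma}

{\sf Proof.} 1. Let $\nabla$ be the torsionless connection
$\gamma+\sigma\varphi$. Then $\nabla_\varphi\varphi=\lambda\varphi$ for some
function $\lambda$. Choose a 1--form $\theta$ with $\theta(\varphi)=1$ and put
\begin{equation}\label{torsion}
Lw=\nabla_w\varphi-\lambda\theta(w)\varphi,\qquad
\uT(w,w')=\theta(w)Lw'-\theta(w')Lw .
\end{equation}
Since $L\varphi=0$, we have $\uT(w,\varphi)=-Lw$. So $\uD=\nabla+\uT$ satisfies
$\uD_w\varphi=\lambda\theta(w)\varphi$.

2. Along an a--parallel of $D$, both $\uD_vv=\sigma(v)\varphi$ and
$\uD_v\varphi$ are proportional to $\varphi$. Where $v\wedge\varphi\neq0$, the
plane spanned by $v$ and $\varphi$ is therefore parallel. If $v\wedge\varphi=0$
at a point, uniqueness of a--parallels shows that near this point the curve is
an integral curve of $\varphi$. It is then an unparametrized a--parallel of
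$\uD$, and any parallel plane containing $v$ will do. The equation of class
$na_{(3)}$ holds with $\nu=0$. \qquad$\Box$

\subsection{Frames adapted to a deformation}

Let $\varphi_1,\dots,\varphi_q$ be a frame, in general anholonomic, with dual
coframe $\theta^1,\dots,\theta^q$. Given $\gamma$ and $P$, we put
\begin{equation}\label{steps}
\sigma_i(v)=\theta^i(P(v)),\qquad
\gamma_i=\gamma+\sigma_1\varphi_1+\dots+\sigma_i\varphi_i ,
\end{equation}
so that $\gamma_0=\gamma$ and $\gamma_q=\gamma+P$. We call the frame
\emph{adapted} if each $\varphi_i$ is a geodesic field of $\gamma_{i-1}$:
\begin{equation}\label{frame}
\varphi_i^\alpha\partial_\alpha\varphi_i+\gamma(\varphi_i)
+\sum_{k<i}\theta^k(P(\varphi_i))\,\varphi_k=0,\qquad i=1,\dots,q .
\end{equation}
Each $\theta^k$ depends on the whole frame, so these equations are coupled.
Write $t=u^1$, $e_1=\partial_1$ and $e_i=\partial_1+\partial_i$ for $i\geq2$.

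\begin{lemma}\label{hyper}
Fix an integer $s>(q+1)/2$. There is $\varepsilon>0$ with the following
property. If the coefficients of $\gamma$ and $P$ have $C^s$ norms at most
$\varepsilon$ on the cube $|u^\alpha|\leq2$, then there is a smooth adapted
frame on the cube $|u^\alpha|<1$ with $\varphi_i=e_i$ at $t=0$.
\end{lemma}

{\sf Proof.} Multiply $\gamma$ and $P$ by a fixed cutoff function which equals
$1$ on the smaller cube and is supported in the larger one. Put
$\omega=(\varphi_i-e_i)_{i\leq q}$. For small $\omega$ the $\varphi_i$ form a
frame and the components $\varphi^1_i$ are close to $1$. Dividing the $i$--th
equation (\ref{frame}) by $\varphi_i^1$, we obtain
$$
\partial_t\omega+\sum_{a=2}^qM_a(\omega)\partial_a\omega=R(u,\omega),
\qquad \omega|_{t=0}=0 .
$$
The matrices $M_a$ are diagonal. The function $R$ has compact support in $u$ and
is linear in the coefficients of $\gamma$ and $P$.

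This is a quasilinear symmetric hyperbolic system on $\R^{q-1}$, and
$s>(q-1)/2+1$. By the standard theory \cite{kato}, \cite[Ch.~2]{majda}, it has a
local smooth solution, which continues as long as its Sobolev norm
$\|\omega\|_s$ stays below a fixed small constant. In that range the energy
inequality reads
$$
\Bigl|\frac d{dt}\|\omega\|_s^2\Bigr|\leq C\bigl(\|\omega\|_s^2+\varepsilon^2\bigr).
$$
Gronwall's lemma gives $\|\omega\|_s\leq C'\varepsilon$ for $|t|\leq1$. For
small $\varepsilon$ the solution thus exists on this interval and is a frame.
\qquad$\Box$

\subsection{Local and global chains}

\begin{theorem}\label{upper}
Let $D$ and $\uD$ be any two linear connections on a manifold $V$ of dimension
$q\geq3$.
\begin{enumerate}
\item Every point has a neighbourhood on which $D$ is transformed into $\uD$ by
$q$ maps of class $na_{(3)}$ followed by one deformation of torsion. If $\uD$
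has zero curvature and torsion, the last step is not needed.
\item Every compact set has a neighbourhood on which $D$ is transformed into
$\uD$ by a chain of length at most $q(q+1)$.
\end{enumerate}
All maps in these chains are the identity on points.
\end{theorem}

{\sf Proof.} 1. Take coordinates centred at the point and replace $u$ by
$u/\delta$. The coefficients of $\gamma$ and $P=\ug-\gamma$ become $O(\delta)$
in $C^s$, so Lemma \ref{hyper} gives an adapted frame. For $i=1,\dots,q$, Lemma
\ref{elem} provides a connection $D_i$ with symmetric part $\gamma_i$ such that
$D_{i-1}\to D_i$ is an na--map, where $D_0=D$. The lemma can be applied
repeatedly because its hypothesis involves only the symmetric part of the
source. Finally, $D_q$ and $\uD$ differ only by torsion.

If $\uD$ has zero curvature and torsion, use coordinates in which its
coefficients vanish. Then $\gamma_{q-1}=-\sigma_q\varphi_q$, and (\ref{frame})
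says that the integral curves of $\varphi_q$ are straight lines. They all leave
$t=0$ in the direction $e_q$. Hence $\varphi_q$ is a multiple of $e_q$ near the
point, and $\uD_w\varphi_q$ is proportional to $\varphi_q$. By the second part
of Lemma \ref{elem} we may take $D_q=\uD$.

2. Fix an auxiliary Riemannian metric, a compact neighbourhood $K$ of the given
set, and a finite atlas around $K$. The set $K$ is a finite union of
bi--Lipschitz images of subsets of $\R^q$, so its Nagata dimension is at most
$q$. By \cite[Section 2]{ls} there is then a constant $c$ with this property:
for every $\delta>0$, the set $K$ is covered by $q+1$ families
${\cal B}_0,\dots,{\cal B}_q$ of subsets of diameter at most $c\delta$, and
distinct members of one family are at distance at least $\delta$.

Mollification at scale $\delta$ gives smooth functions $0\leq\eta_k\leq1$ which
equal $1$ on the members of ${\cal B}_k$, are supported within distance
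$\delta/4$ of them, and have derivatives of order $l$ bounded by
$C_l\delta^{-l}$. The functions $\chi_k=\eta_k\prod_{l<k}(1-\eta_l)$ obey the
same kind of bounds, and their sum is $1$ on $K$. Put
$\gamma^{(k)}=\gamma+(\chi_0+\dots+\chi_{k-1})P$. We shall pass from
$\gamma^{(k)}$ to $\gamma^{(k+1)}=\gamma^{(k)}+\chi_kP$ in $q$ steps.

For small $\delta$, the $\delta/3$--neighbourhood of a member of ${\cal B}_k$
lies in a coordinate cube of side $c'\delta$ whose double lies in a chart, with
$c'$ independent of $\delta$. When this cube is rescaled to unit size,
$\gamma^{(k)}$ and $\chi_kP$ become $O(\delta)$ in $C^s$, uniformly over all
members. So for small $\delta$ Lemma \ref{hyper} gives a frame adapted to
$\gamma^{(k)}$ and $\chi_kP$ on each of these neighbourhoods.

The neighbourhoods are disjoint, and the tensors $\sigma_i\varphi_i$ of
(\ref{steps}) vanish outside the support of $\chi_k$. They therefore extend by
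zero to $V$. The torsions (\ref{torsion}) also extend, after multiplication by a
cutoff function equal to $1$ near that support. Near a point of the support
Lemma \ref{elem} applies to each step, and near any other point the step is a
deformation of torsion. We have thus obtained $q$ na--maps of $V$. After $q+1$
such stages the symmetric part equals $\ug$ on $K$, and a deformation of torsion
completes the chain. \qquad$\Box$

\section{The Minimal Length of Chains}

We now prove that the number $q$ cannot be lowered. The idea is that one
na--map carries at most $q(q+1)/2$ arbitrary functions of $q$ variables, so that
$q-1$ maps cannot produce all the functions (\ref{number}).

Let $B\subset\R^q$ be a closed ball. We give smooth fields on $B$ the $C^\infty$
topology. A property holds for \emph{generic} fields if the exceptions form a
meagre set, i.e. a countable union of nowhere dense sets. By Baire's theorem the
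fields with such a property are dense.

\subsection{Counting arbitrary functions}

Let $t$ be one of a system of linear coordinates, and let $\partial'$ denote the
derivatives in the other coordinates. We write $J^rz$ for the collection of all
derivatives of $z$ of order at most $r$. A \emph{normal system with $c$ free
functions} is a system
\begin{equation}\label{normal}
\partial_ty=\Phi(u,y,\partial'y,J^2z),\qquad z=(z^1,\dots,z^c),
\end{equation}
where $y$ has finitely many components and $\Phi$ is smooth on an open set.

\begin{lemma}\label{count}
Fix a normal system and a smooth function $\Psi(u,y,J^2z)$ with values in
$\R^e$, where $e>c$. Then a generic $G\in C^\infty(B,\R^e)$ is not equal to
$\Psi(u,y,J^2z)$ on any open set, for any solution $(y,z)$ of the system.
\end{lemma}

{\sf Proof.} Differentiate (\ref{normal}) and use induction on the number of
$t$--derivatives. This shows that $J^ry$ at a point $u$ is a smooth function of
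$u$, of $J^{r+1}z$, and of the $\partial'$--derivatives of $y$ of order at most
$r$. So if $G=\Psi$ near $u$, then
\begin{equation}\label{jet}
J^rG(u)=\Xi_r(u,p),
\end{equation}
where $\Xi_r$ is a fixed smooth function on an open subset of a space of
dimension
$$
q+c\binom{q+r+2}{q}+(\dim y)\binom{q-1+r}{q-1}
=\frac{c\,r^q}{q!}+O(r^{q-1}).
$$
Fix $r$ so large that this is smaller than $e\binom{q+r}{q}$, the dimension of
the space of $\R^e$--valued polynomials of degree at most $r$.

The part of the domain of $\Xi_r$ over the interior of $B$ is a countable union
of compact sets. For each of them, the fields $G$ satisfying (\ref{jet}) at some
$(u,p)$ of the compact set form a closed set. Given $G$ and $(u,p)$, there is
exactly one polynomial $G_1$ of degree at most $r$ for which $G+G_1$ satisfies
(\ref{jet}), and it depends smoothly on $(u,p)$. By the choice of $r$ these
polynomials form a set of measure zero. Hence the closed set has no interior.
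\qquad$\Box$

\subsection{The normal form of the basic equation}

For a primitive $X\in\X_j$ define two subspaces of $\X_{j+1}$:
\begin{align*}
W_0(X)&=\{av+bX:\ a\in S_j,\ b\in S_1\},\\
W(X)&=\{av+Q(v,X(v)):\ a\in S_j,\ Q\mbox{ antisymmetric}\}.
\end{align*}
The choice $Q(v,w)=b(v)w-b(w)v$ shows that $W_0(X)\subset W(X)$. Adding a term
$\psi(v)v$ to $\gamma$ or to $\ug$ changes (\ref{A}) by an element of $W_0(X)$,
since $X'(v)v=jX$. Therefore (\ref{Aab}) gives
\begin{equation}\label{proj}
v^\alpha\partial_\alpha X-X'(v)\Pi(v)+\underline\Pi(v,X)\in W(X).
\end{equation}
If $\uT=0$, the same relation holds with $W_0(X)$ in place of $W(X)$.

On a smaller region we may divide $X$ by one of its nonzero coefficients and
absorb this factor in $\sigma$. We then say that $X$ is \emph{normalized}. Its
derivatives lie in the space $\Y$ of traceless elements of $\X_j$ for which the
chosen coefficient is zero. If $\xi=dt$, then
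$v^\alpha\partial_\alpha X=\xi(v)\partial_tX+\dots$, where the dots contain only
$\partial'X$.

We shall bring such relations to the form (\ref{normal}) as follows. Shrink the
region so that $\dim W(X)$ is constant, and so that one minor of this order in a
spanning matrix of $W(X)$ does not vanish. The bordered minors then form a
matrix $\pi(X)$, polynomial in $X$, whose kernel is $W(X)$. Applying $\pi(X)$
turns (\ref{proj}) into linear equations for the $t$--derivatives. Suppose that
their homogeneous part has a kernel of dimension at most $\kappa$ at some point.
Near that point, Cramer's rule expresses all but at most $\kappa$ of the
$t$--derivatives through the remaining quantities. The unknowns whose derivatives
are not expressed are counted as free. The result depends only on $\xi$ and on a
choice among finitely many minors. The same procedure applies to $W_0(X)$.

It remains to bound $\kappa$ for \emph{every} primitive $X$, however degenerate.
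Let $I\subset\R[v]$ be the ideal generated by the components of $v\wedge X$, and
let $\mathfrak m=(v^1,\dots,v^q)$.

\begin{lemma}\label{kakeya}
Let $X\in\X_j$ and $p\in S_j$. If $p\,\mathfrak m^k\subset I$ for some $k$, then
$p=0$.
\end{lemma}

{\sf Proof.} Each $p\cdot(v^\alpha)^k$ is a polynomial combination of the
components of $v\wedge X$. Hence $|p|\leq C|v\wedge X|$ on the unit sphere of
$\C^q$, for some $C>0$. By homogeneity,
\begin{equation}\label{ineq}
|p(v)|\,|v|\leq C\,|v\wedge X(v)|\qquad\mbox{for all }v\in\C^q .
\end{equation}
Suppose $p\neq0$, and define $\Theta(v)=v+X(v)/p(v)$ where $v\neq0$ and
$p(v)\neq0$. Since $v\wedge X=p\,v\wedge\Theta$, inequality (\ref{ineq}) implies
$|\Theta(v)|\geq1/C$.

On the other hand, $X/p$ is homogeneous of degree zero. So the Jacobi matrix of
$\Theta$ at $\lambda v$ tends to the identity as $\lambda\to\infty$, and the
rational map $\Theta$ is dominant. By Chevalley's theorem its image contains a
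nonempty Zariski open set, and is therefore dense in $\C^q$. This contradicts
$|\Theta|\geq1/C$. \qquad$\Box$

\begin{lemma}\label{symbol}
Let $X\in\X_j$ be primitive, traceless and normalized. For every covector $\xi$
outside a finite union of proper subspaces,
$$
\dim\{Y\in\Y:\ \xi Y\in W(X)\}\leq\binom{q-2+j}{j}-1 .
$$
\end{lemma}

{\sf Proof.} Take $\xi\neq0$ outside all associated primes of $I$ other than
$\mathfrak m$. Each of these primes contains only a proper subspace of linear
forms. If $p\in S_j$ and $\xi p\in I$, then $p$ lies in every primary component
of $I$ except possibly the one belonging to $\mathfrak m$. Thus
$p\,\mathfrak m^k\subset I$ for some $k$, and $p=0$ by Lemma \ref{kakeya}.

Consider the linear space of pairs $(Y,a)$, with $Y\in\X_j$ traceless and
$a\in S_j$, such that
$$
\xi Y=av+Q(v,X(v))
$$
for some antisymmetric $Q$. Suppose that $a$ vanishes on the hyperplane
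$H=\ker\xi$, so that $a=\xi a'$. Then the components of $\xi(Y-a'v)$ belong to
$I$. Hence $Y=a'v$, and $Y=0$ because it is traceless. So $Y$ is determined
linearly by the restriction of $a$ to $H$. The traceless $Y$ with
$\xi Y\in W(X)$ thus form a space of dimension at most $\binom{q-2+j}{j}$. This
space contains $X$, which does not belong to $\Y$. \qquad$\Box$

Adding the components of $\sigma\in S_{2-j}$, we see that the number of free
functions in one na--map is at most
\begin{equation}\label{table}
\tfrac12q(q-1)\ \ (j=2),\qquad 2q-2\ \ (j=1),\qquad \tfrac12q(q+1)\ \ (j=0).
\end{equation}
The last number is the largest of the three.

\subsection{The lower bound}

\begin{theorem}\label{lower}
Fix a linear connection $\uD$ on a $q$--dimensional manifold $\underline V$.
\begin{enumerate}
\item Let $q\geq4$. For a generic linear connection $D$ on $B$, no open subset
of $(B,D)$ is joined to an open subset of $(\underline V,\uD)$ by a chain of
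length less than $q$.
\item Let $q\geq3$, and fix a diffeomorphism $f$ of $B$ into $\underline V$. For
generic $D$ the same holds for chains whose composite is a restriction of $f$.
\end{enumerate}
Both statements remain true if inverses of na--maps are admitted as links.
\end{theorem}

{\sf Proof.} Suppose that such a chain exists, and let $f$ be its composite.
Pull all connections back to the first region. Shrink this region so that $f$
takes values in one chart of a fixed countable atlas. By Theorem \ref{class} we
may also assume that each link is either geodesic or of the form (\ref{factor})
with a primitive, traceless and normalized $X$, and with $\dim W(X)$ constant.

Geodesic links do not change the Thomas parameters. Let
$(\sigma_i,X_i)$, $i=1,\dots,k$, describe the other links, where $k\leq q-1$.
The successive Thomas parameters are
\begin{equation}\label{Pi}
\Pi_i=\Pi(f^*\uD)-\sum_{l>i}(\sigma_lX_l)^\circ,\qquad i=0,\dots,k,
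\end{equation}
and $\Pi_0$ belongs to $D$. They are smooth functions of $J^2f$, the $\sigma_l$
and the $X_l$. Each $X_i$ satisfies (\ref{proj}) with
$(\Pi,\underline\Pi)=(\Pi_{i-1},\Pi_i)$, or with the opposite order for an
inverted link.

Pick a point of the region, and a covector $\xi$ with rational components to
which Lemma \ref{symbol} applies for all $X_i$ at this point. The procedure of
Subsection 5.2 turns the $k$ relations (\ref{proj}) into a normal system. Its
free functions are the components of $f$, those of the $\sigma_i$, and some of
those of the $X_i$. By (\ref{table}) their number is
$$
c\leq q+\tfrac12(q-1)q(q+1).
$$
By (\ref{Pi}), $G=\Pi_0$ has the form considered in Lemma \ref{count}, with
$e=\frac12q(q-1)(q+2)$. We have
$$
e-c\geq\tfrac12q(q-1)-q=\tfrac12q(q-3),
$$
which is positive for $q\geq4$. If $f$ is prescribed, its $q$ components are not
unknowns, and $e-c\geq\frac12q(q-1)>0$.

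The system and the function $\Psi$ depend only on the chart, on $k$, on the
directions, degrees and normalizations of the links, on $\xi$, and on the
minors. These are countably many choices. So by Lemma \ref{count} the possible
$\Pi_0$ form a meagre set. The space of connections is the product of the space
of Thomas parameters with the spaces of traces and torsions. Hence the possible
$D$ form a meagre set too. \qquad$\Box$

Theorems \ref{upper} and \ref{lower} together show that the minimal length of a
local chain from a generic connection to a given one is exactly $q$.

\section{Na--Maps of Spacetimes without Torsion}

The chains of Section 4 pass through spaces with torsion, even when their ends
are (pseudo) Riemannian. Here we show that this cannot be avoided.

\begin{theorem}\label{rigid}
Let $q\geq4$. A generic Lorentzian or Riemannian metric $g$ on $B$ has the
following properties on every open subset.
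\begin{enumerate}
\item If one of two torsionless connections has the same unparametrized
geodesics as $g$, then every na--map between them is geodesic.
\item No chain of torsionless connections joins the Levi--Civita connection of
$g$ to a flat connection.
\end{enumerate}
\end{theorem}

{\sf Proof.} 1. Suppose that an essential map exists. By Theorem \ref{class},
on a smaller region it has the form (\ref{factor}) with a primitive, traceless
and normalized $X$. Let $\Gamma$ denote the Christoffel symbols of $g$. Up to
terms $\psi(v)v$, the pair $(\gamma,\ug)$ is $(\Gamma,\Gamma+\sigma X)$ or
$(\Gamma-\sigma X,\Gamma)$. Since $\uT=0$, we obtain
\begin{equation}\label{metric}
v^\alpha\partial_\alpha X+\Gamma(v,X)-X'(v)\Gamma(v)+R(\sigma,X)\in W_0(X),
\end{equation}
where $R$ is polynomial and contains no derivatives with respect to $u$. For
$j=0$ the term $R$ is $\sigma(v,\varphi)\varphi$ or zero. It then belongs to
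$W_0(X)$, and $\sigma$ drops out. For $j=1,2$ the form $\sigma$ has at most $q$
components. We regard (\ref{metric}) as a system for $g$ and $X$, with $\sigma$
free.

\emph{Choice of $\xi$.} At a fixed point take $v_0$ with
$v_0\wedge X(v_0)\neq0$, timelike in the Lorentzian case. The plane spanned by
$v_0$ and $X(v_0)$ is nondegenerate. Choose $\xi$ with $\xi(v_0)=0$ and
$\xi(X(v_0))\neq0$. Its metric dual $\xi^\sharp$ is not null. After a small
change of $\xi$ and $v_0$ we may assume that $\xi$ has rational components. Put
$H=\ker\xi$ and $dt=\xi$.

\emph{The $t$--derivatives.} Let $Y=\partial_tX$ and $h=\partial_tg$, and define
$\hat h$ by $g(\hat hw,w')=h(w,w')$. The part of $\Gamma$ containing $h$ is
$$
\Gamma_h(w,w')=\tfrac12\bigl(\xi(w)\hat hw'+\xi(w')\hat hw-h(w,w')\xi^\sharp\bigr).
$$
So the homogeneous equation for the $t$--derivatives is
\begin{equation}\label{homog}
\xi Y+\Gamma_h(v,X)-X'(v)\Gamma_h(v)\in W_0(X).
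\end{equation}
We claim that its solutions with $\hat h\xi^\sharp=0$ form a space of dimension
at most one. For such $h$, the operator $\hat h$ is self--adjoint, maps into
$H$, and is determined by its restriction to $H$.

Let $v\in H$ be close to $v_0$, and put $\zeta=\hat hv\in H$. Equation
(\ref{homog}) implies
\begin{equation}\label{point}
\xi(X)\zeta-g(\zeta,X)\xi^\sharp+g(\zeta,v)X'(v)\xi^\sharp\in
\mbox{span}\,(v,X),
\end{equation}
where $X=X(v)$. Suppose that $\zeta\in H$ solves (\ref{point}) and
$g(\zeta,v)=0$. The vector $\xi(X)\zeta-g(\zeta,X)\xi^\sharp$ is then orthogonal
to both $v$ and $X$. It also lies in their nondegenerate span, so it vanishes.
Applying $\xi$ gives $g(\zeta,X)=0$, and hence $\zeta=0$. Thus the solutions
$\zeta\in H$ of (\ref{point}) form a space of dimension at most one.

For two solutions $h,h'$ it follows that $\hat hv\wedge\hat h'v=0$ near $v_0$,
and therefore on all of $H$. If $\hat h$ has rank at least two, the components
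of $\hat hv$ have no common factor, so $\hat h'$ is a constant multiple of
$\hat h$. If both operators have rank one, they have the same image, and being
self--adjoint they are again proportional. So the possible $h$ form a space of
dimension at most one.

If $h=0$, then $\xi Y=av+bX$. On $H$ this gives $b\,v\wedge X=0$, so
$b=\lambda\xi$ for a constant $\lambda$. Then $\xi$ divides $a$, and
$Y=\lambda X+a'v$. Both $X$ and $Y$ are traceless, so $a'=0$. Since $Y\in\Y$ and
$X\notin\Y$, also $\lambda=0$. The claim is proved.

\emph{The count.} The condition $\hat h\xi^\sharp=0$ has codimension $q$, so
(\ref{homog}) has at most $q+1$ independent solutions. By Subsection 5.2,
relation (\ref{metric}) gives a normal system with at most $2q+1$ free
functions, including $\sigma$. Only countably many such systems occur. For
$q\geq4$ we have $2q+1<\frac12q(q+1)$, and Lemma \ref{count} with $G=g$ proves
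the first statement.

2. By the first statement and induction, every link of a torsionless chain
starting or ending at $g$ is geodesic. If the other end were flat, $g$ would
have the same unparametrized geodesics as a flat connection. But a flat
connection has an essential na--map onto a torsionless one: take a constant
$\varphi$, any $\sigma\neq0$ and $\uT=0$ in the second part of Lemma \ref{elem}.
This contradicts the first statement. \qquad$\Box$

The torsion of the source never enters the definition of an na--map. So Theorem
\ref{rigid} also shows that every chain which ends at a generic Levi--Civita
connection, with torsion allowed, has a geodesic last link.

\section{Chains from Gravitational Fields to Flat Backgrounds}

Let $q=4$. Choose any chart of a spacetime and let $\uD$ be the Minkowski
connection of this chart. By Theorem \ref{upper}, every point has a
neighbourhood which is mapped onto a region of Minkowski space by four maps of
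class $na_{(3)}$. No field equations or symmetries are assumed. The statement
applies to the Levi--Civita connection of any solution of the Einstein
equations, and to the canonical d--connection of any Finsler like metric of
\cite{dv}. A compact part of the chart is covered by a single chain of length at
most twenty. The chain to a flat background assumed in Proposition 1 of
\cite{dv} therefore always exists for smooth fields.

Symmetry can shorten the chain. Write the Schwarzschild metric as
$$
ds^2=-\Bigl(1-\frac{2M}r\Bigr)d\tau^2+2\,d\tau\,dr+r^2d\Omega^2,\qquad r>0,
$$
and let $\uD$ be the Levi--Civita connection of the flat metric obtained for
$M=0$. The Christoffel symbols with an angular upper index do not depend on $M$.
Subtracting the others, we find $P=\sigma_1\partial_r+\sigma_2\partial_\tau$
with
$$
\sigma_1=-\frac M{r^2}\Bigl(1-\frac{2M}r\Bigr)d\tau^2
+\frac{2M}{r^2}\,d\tau\,dr-2M\,d\Omega^2,\qquad
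\sigma_2=-\frac M{r^2}\,d\tau^2 .
$$
The field $\partial_r$ is geodesic for the Schwarzschild metric. Lemma
\ref{elem} gives an na--map onto the connection with symmetric part
$\gamma_1=\gamma+\sigma_1\partial_r$ and torsion (\ref{torsion}), where
$\theta=dr$. The field $\partial_\tau$ is parallel for $\uD$, so its integral
curves are a--parallels of $\gamma_1=\ug-\sigma_2\partial_\tau$. The second part
of Lemma \ref{elem} then gives an na--map onto $\uD$. This chain of two maps is
exact and is regular for all $r>0$, including the horizon.

\section{Outline of the Results}

We proved that any two smooth linear connections in dimension $q\geq3$ are
joined locally by a chain of at most $q$ essential na--maps, and near a compact
set by at most $q(q+1)$. The local bound is attained by generic connections. For
$q\geq4$ it cannot be lowered even by changing the identification of the two
spaces. Without torsion in the intermediate spaces the chain theorem fails for
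generic metrics in dimension $q\geq4$. The proofs use the completeness of the
classification of na--maps, which we established for all $q\geq3$.

Some questions remain. Theorem \ref{lower} concerns generic linear connections.
For Levi--Civita connections, and in particular for vacuum fields, we have shown
that four maps suffice in spacetime, but not that four are necessary. We have
not decided whether two maps suffice for $q=3$ when the identification is free,
nor whether $q(q+1)$ is optimal. Chains in which every intermediate connection
preserves a given horizontal and vertical splitting form a narrower class, which
our existence theorem does not cover.

\end{document}
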